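\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\lau}{\lambda_{\mathrm u}}
\newcommand{\lag}{\lambda_{\mathrm g}}
\newcommand{\lav}{\lambda_{\mathrm{vac}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Evasion in mobile sensor networks without mixing in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider infinitely many sensors moving in $\R^d$, $d\ge2$, and a target of bounded speed that knows their trajectories and tries to stay out of their range forever. Such evasion is known to be possible for a few specific stochastic dynamics. We show that no assumption on the dependence in time is needed. If the sensors have speed at most one and form a Poisson point process at each fixed time, then a target of speed $s\le1$ can evade them whenever their intensity is below a constant times $s^{d/(d-1)}$, and this order is optimal. The Poisson property can be replaced by a bound on correlation functions, and bounded speeds by a moment of any order larger than $d/(d-1)$, but of no smaller order. In particular, an arbitrarily slow target can evade the Newtonian hard-sphere gas at low density. For independent straight-line motion we show that the critical intensity has order $s$ divided by the mean speed, for every velocity law. The same proof gives oriented percolation in the vacant set of Poisson cylinders in every dimension at least three. The analysis rests on a multiscale argument in which the defects of a space-time block are bounded by time averages of functions of a single time slice.
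\end{abstract}

\section{Introduction and Setting}\label{sec_intro}
A network of sensors is often too sparse to cover the region it has to monitor. A standard remedy is to let the sensors move, so that every location is inspected from time to time~\cite{LBDNT}. This is effective against an intruder who stands still. It is much less clear what it achieves against an intruder who also moves, even slowly, and who knows where the sensors are going. In the language of stochastic geometry, this is a question of {\em oriented percolation} in the part of space-time that the sensors leave vacant. Its main difficulty is that sensors never disappear, so that the vacant set has correlations of infinite range in time.

The question has so far been treated one mobility model at a time. For Brownian sensors, detection times were studied in~\cite{PSSS}, and Stauffer~\cite{Sta} established a phase transition for a target of unrestricted speed. Sidoravicius and Stauffer~\cite{SS} proved that a target of bounded speed can evade a sparse system of independent random walks on $\Z^d$, $d\ge 2$; see~\cite{PM} for a strategy that does not use the future and whose speed is bounded on average. In one dimension, where the target has to be allowed to jump, the problem was studied for the exclusion process by Baldasso and Teixeira~\cite{BT} and for Hammersley's process by Pimentel and Viveros~\cite{PV}. All these proofs use the fresh randomness that the dynamics produces over time, usually in the form of a mixing or decoupling estimate.

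Deterministic motion produces no such randomness. For sensors on straight lines, the obstacles in space-time are infinite cylinders. Unoriented percolation in the vacant set of isotropic Poisson cylinders was proved in dimension at least four by Tykesson and Windisch~\cite{TW} and in dimension three by Hil\'ario, Sidoravicius and Teixeira~\cite{HST}; see~\cite{AT} for a decoupling inequality. Dimension three, which corresponds to sensors in the plane, is delicate because the vacant set does not percolate in any fixed plane~\cite{TW}. To our knowledge, the oriented problem was open there, and no evasion result was known for interacting deterministic systems such as a gas of colliding balls.

In this article we solve the evasion problem at low intensity for all motions at once, under a condition on single times only, and we determine the order of the critical intensity. We introduce the sensors in Section~\ref{sec_sensors}, the target in Section~\ref{sec_target}, and a lattice version of the problem in Section~\ref{sec_lattice}. Throughout, $d\ge2$. We write $|x|$ for the Euclidean norm and $\|x\|$ for the maximum norm of a vector, and $|A|$ for the volume or the cardinality of a set.

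\subsection{Sensor motion via single-time bounds}\label{sec_sensors}
A {\em sensor system} is a random countable family of locally absolutely continuous trajectories $X_i\colon[0,\infty)\to\R^d$ on a complete probability space. We assume neither stationarity nor a Markov property, and the trajectories may depend on each other in any way.

\begin{definition}\label{def_reg}
Let $\la,v>0$ and $p\ge1$, and put $g_i(t)=\max\{1,|X_i'(t)|/v\}$. A sensor system is {\em $(\la,v,p)$-regular} if, for almost all $t\ge0$, all $n\ge1$ and all Borel sets $A_1,\dots,A_n\subset\R^d$,
\begin{equation}\label{eq_reg}
\E\Big[\sum_{i_1,\dots,i_n\text{ distinct}}\ \prod_{j=1}^n\one\{X_{i_j}(t)\in A_j\}\,g_{i_j}(t)^p\Big]\le\la^n\prod_{j=1}^n|A_j|.
\end{equation}
\end{definition}

We have three examples in mind. First, a {\em Poisson motion} with parameters $(\la,v)$ is a system in which all speeds are at most $v$ and in which $\{X_i(t)\}_i$ is, for every fixed $t$, a Poisson point process of intensity $\la$. It is $(\la,v,p)$-regular for every $p$. This class contains Poisson points with i.i.d.\ displacements of bounded speed, and also Poisson points carried by a common volume-preserving flow of bounded speed.

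Second, in an {\em ideal gas} we have $X_i(t)=X_i(0)+tV_i$. Here the initial positions form a Poisson point process of intensity $\la$, and the $V_i$ are i.i.d.\ marks distributed as a random vector $V$ with an arbitrary law.

Third, in the {\em hard-sphere gas} the sensors are the centers of congruent balls that move freely and collide elastically. The initial positions follow a hard-core Gibbs measure with activity $\zeta$, and the initial velocities are i.i.d.\ copies of a centered isotropic Gaussian vector $V$. By~\cite{Ale}, the dynamics exists almost surely and preserves this law. The $n$-point correlation function of a hard-core Gibbs measure is at most $\zeta^n$. Hence the system is $(2\zeta,\E[|V|^p]^{1/p},p)$-regular for every $p$.

\subsection{Evasion via paths of bounded speed}\label{sec_target}
Fix a {\em detection radius} $r>0$ and a {\em target speed} $s>0$. An {\em evading path} is an $s$-Lipschitz map $\gamma\colon[0,\infty)\to\R^d$ with
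$$|\gamma(t)-X_i(t)|>r\qquad\text{for all $i$ and all $t\ge0$.}$$
As in~\cite{Sta,SS,BT}, the path may depend on the entire trajectories of the sensors. We write $\mathcal E$ for the event that an evading path exists, and $\mathcal E_o$ for the event that one exists with $\gamma(0)=o$, the origin.

\subsection{Oriented percolation with arbitrarily coupled layers}\label{sec_lattice}
Let $B$ be a random subset of $\Z^d\times\N_0$, whose elements we call {\em closed}. An {\em open path} is an infinite sequence $(z_n)_{n\ge0}$ in $\Z^d$ with $\|z_{n+1}-z_n\|\le1$ and $(z_n,n)\notin B$ for all $n$. We say that $B$ has {\em $\eps$-sparse layers} if
$$\P\big(A\times\{n\}\subset B\big)\le\eps^{|A|}\qquad\text{for all $n\ge0$ and all finite $A\subset\Z^d$.}$$
For instance, each layer may be a Bernoulli field of density $\eps$, with any coupling between the layers.

\section{Results}\label{sec_results}
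Changing the units of space and time does not affect the events $\mathcal E$ and $\mathcal E_o$, and it preserves $\la r^d$ and all ratios of speeds. We state our results in terms of these quantities and choose convenient units in the proofs. For fixed $r$, and for fixed $v$ or a fixed law of $V$, we define the critical intensities
\begin{align*}
\lau(s)&:=\inf\{\la>0\colon\P(\mathcal E)<1\text{ for some Poisson motion with parameters }(\la,v)\},\\
\lag(s)&:=\inf\{\la>0\colon\P(\mathcal E)<1\text{ for the ideal gas of intensity }\la\}.
\end{align*}
Thus, below $\lau(s)$, no way of coordinating a Poisson motion catches the target.

We also need the critical intensity $\lav$ above which the complement of the Poisson--Boolean model with radius $r$ almost surely has only bounded components. It is positive, finite and proportional to $r^{-d}$. For $d=2$ and $\la<\lav$, the probability that this complement contains a crossing of a $3N\times N$ rectangle in the long direction tends to one as $N\uparrow\infty$; see~\cite[Chapters 3 and 4]{MR}.

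In Section~\ref{sec_det} we give conditions under which every target is detected. In Section~\ref{sec_ev} we present our main results, which give matching conditions for evasion.

\subsection{Regimes for detection}\label{sec_det}
Our first result says what the sensors can achieve.

\begin{theorem}\label{thm_det}
There exists $C=C(d)<\infty$ such that the following holds.
\begin{enumerate}
\item[(1)] If $\E|V|\ge12s$ and $\la r^d\,\E|V|/s\ge C$, then $\P(\mathcal E)=0$ for the ideal gas. This includes the case $\E|V|=\infty$.
\item[(2)] If $v\ge Cs$ and $\la r^d(v/s)^{d/(d-1)}\ge C$, then $\P(\mathcal E)=0$ for some Poisson motion with parameters $(\la,v)$.
\item[(3)] If $\la>\lav$, then there is a Poisson motion with parameters $(\la,v)$ such that $\P(\mathcal E)=0$ for all $s$.
\end{enumerate}
\end{theorem}

The exponent in (2) has a simple origin. In units where $r=1$, a sensor of speed $v$ can scan a $(d-1)$-dimensional plate of side length of order $(v/s)^{1/(d-1)}$ so often that the target cannot pass through it. It then acts as an obstacle of that size. The proof is given in Section~\ref{sec_pf_det}.

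\subsection{Regimes for evasion}\label{sec_ev}
We begin with the lattice model, in which the phenomenon is easiest to state.

\begin{theorem}\label{thm_lattice}
There exists $C=C(d)<\infty$ with the following property. If $B$ has $\eps$-sparse layers and $C\eps<1$, then there is almost surely an open path, and with probability at least $1-C\eps$ there is one with $z_0=o$.
\end{theorem}

The restriction to $d\ge2$ is necessary. For $d=1$, take a Bernoulli set $A\subset\Z$ of density $\eps$ and declare $(z,n)$ closed if $z+2n\in A$. Along any path, $z_n+2n$ increases in steps of size one, two or three. Since $A$ contains three consecutive integers arbitrarily far to the right, there is no open path.

The proof is a renormalization in which a block is closed if it contains many closed blocks of the previous level. Distant blocks need not be independent, because one can repeat at a later time the defects of the other. We therefore do not estimate the probability that two blocks are closed. Instead, we bound the indicator that a block is closed by the time average of a weight that depends on a single time slice, and we renormalize the weights. We present the details in Section~\ref{sec_pf_lattice}.

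Since the weights need not be bounded, they can also record the speeds of the sensors. This leads to our main result, which we prove in Section~\ref{sec_pf_main}.

\begin{theorem}\label{thm_main}
For every $p>d/(d-1)$ there exists $C=C(d,p)<\infty$ with the following property. Consider a $(\la,v,p)$-regular sensor system and put
$$\kappa=\la r^d\,(1+v/s)^{d/(d-1)}.$$
If $C\kappa<1$, then $\P(\mathcal E)=1$ and $\P(\mathcal E_o)\ge1-C\kappa$.
\end{theorem}

In particular, for every $r$, every $s>0$ and every temperature, the hard-sphere gas can almost surely be evaded if its activity is small enough.

By Part (2) of Theorem~\ref{thm_det}, the exponent in $\kappa$ cannot be lowered. The statement also fails for every $p<d/(d-1)$. Indeed, for $u\ge v$, a Poisson motion with parameters $(\la(v/u)^p,u)$ is $(\la,v,p)$-regular, and these parameters satisfy the conditions of Part (2) once $u$ is large. We do not decide the borderline case $p=d/(d-1)$.

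\medskip
Sensors on straight lines cannot scan a plate, and they can be evaded up to a larger intensity.

\begin{theorem}\label{thm_lines}
There exists $C=C(d)<\infty$ such that the following holds.
\begin{enumerate}
\item[(1)] Consider a Poisson process of lines in $\R^{d+1}$ such that the expected number of lines meeting any given unit ball is at most $u$, where $Cu<1$. Then almost surely there is a $\sqrt d$-Lipschitz map $\gamma\colon[0,\infty)\to\R^d$ such that each point $(\gamma(t),t)$ has distance larger than one from all lines. With probability at least $1-Cu$, there is one with $\gamma(0)=o$.
\item[(2)] For the ideal gas, put $\kappa=\la r^d(1+\E|V|/s)$. If $C\kappa<1$, then $\P(\mathcal E)=1$ and $\P(\mathcal E_o)\ge1-C\kappa$.
\end{enumerate}
\end{theorem}

Part (1) requires no invariance of the line process. In the isotropic case, it strengthens the low-intensity percolation results of~\cite{TW,HST} to oriented percolation. The proof, in Section~\ref{sec_pf_lines}, uses the same blocks as before. Following an idea of~\cite{HST}, we look for closed blocks that are not aligned. We then apply an inequality of Finner~\cite{Fin} in place of a decoupling estimate.

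\medskip
In the plane, a fast target can evade every Poisson motion up to the static threshold. We deduce this from Theorem~\ref{thm_lattice} by coarse graining in Section~\ref{sec_pf_fast}.

\begin{theorem}\label{thm_fast}
Let $d=2$ and $\la<\lav$. Then there exists $s=s(\la,r,v)<\infty$ such that $\P(\mathcal E)=1$ for every Poisson motion with parameters $(\la,v)$.
\end{theorem}

Combining Theorem~\ref{thm_det} with Theorems~\ref{thm_main}--\ref{thm_fast}, we obtain the following description of the critical intensities. Here $\asymp$ denotes equality up to factors that depend only on $d$.

\begin{corollary}
For all $s>0$ we have
$$\lau(s)\asymp r^{-d}\min\{1,s/v\}^{d/(d-1)},$$
and for $d=2$ we have $\lim_{s\uparrow\infty}\lau(s)=\lav$. Moreover, $\lag(s)>0$ if and only if $\E|V|<\infty$, and in this case
$$\lag(s)\asymp r^{-d}\,s/\E|V|\qquad\text{for all }s\le\E|V|/12.$$
\end{corollary}

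\section{Proofs}\label{sec_proofs}
The letters $c$ and $C$ denote positive finite constants that depend only on $d$ and, where it appears, on $p$. Their values may change from line to line.

\subsection{Proof of Theorem~\ref{thm_det}}\label{sec_pf_det}
\begin{proof}[Proof of Theorem~\ref{thm_det}]
We choose units such that $r=1$.

For Part (1), let $\gamma$ be an evading path and put $h=1/(4s)$. Let $y_n$ be a point of the grid $(2\sqrt d)^{-1}\Z^d$ within distance $1/4$ of $\gamma(nh)$. Then $|y_{n+1}-y_n|\le3/4$, and
\begin{equation}\label{eq_free}
\text{no sensor comes within distance $1/2$ of $y_n$ during $[nh,(n+1)h]$.}
\end{equation}
Now fix any grid sequence $y_0,\dots,y_{N-1}$ with steps of length at most $3/4$. Given $y_0$, there are at most $C^N$ of them. A sensor with velocity $u$ violates~\eqref{eq_free} if it starts in the cylinder of radius $1/2$ with axis $\{y_n-tu\colon nh<t<(n+1/2)h\}$. This cylinder has volume $c|u|/s$. Its projection onto the direction $-u/|u|$ is an interval $(a_n,a_n+h|u|/2)$, where $a_{n+1}-a_n\ge h|u|-3/4$. For $|u|\ge6s$, the $N$ cylinders are therefore disjoint. Hence the probability that~\eqref{eq_free} holds for all $n<N$ is at most
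$$\exp\big(-cN\la\,\E[|V|\one\{|V|\ge6s\}]/s\big)\le\exp\big(-cN\la\,\E|V|/(2s)\big),$$
where we used $\E|V|\ge12s$. If $\la\E|V|/s$ is large, the sum over all sequences starting at $y_0$ tends to zero as $N\uparrow\infty$. Since there are countably many choices of $y_0$, we get $\P(\mathcal E)=0$.

\medskip
For Part (2), we write $x=(\bar x,x_d)\in\R^{d-1}\times\R$. For every integer $\ell\ge1$, there is a closed tour in $[0,\ell]^{d-1}$ of length at most $C\ell^{d-1}$ that starts at the origin and passes within distance $1/8$ of every point of this cube. Put $h=1/(8s)$. If $v/s$ is large, we can choose an integer $\ell\ge c(v/s)^{1/(d-1)}$ such that the tour has length at most $vh-1/4$. We define a path $f$ of speed at most $v$ with $f(0)=o$ as follows. During the period $[jh,(j+1)h]$, it runs through the tour at height $j/4$ and then rises by $1/4$. Let $\{X_i(0)\}_i$ be a Poisson point process of intensity $\la$. Then $X_i(t)=X_i(0)+f(t)$ is a Poisson motion.

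Let $\gamma$ be an evading path and put $b_j=\gamma_d(jh)-j/4$. The target moves by at most $1/8$ per period, so $b_j-b_{j+1}\in[1/8,3/8]$. We claim that no sensor starts in any of the boxes
$$K_n=\big(\bar\gamma(n\ell h)-[\ell/8,7\ell/8]^{d-1}\big)\times[b_{n\ell}-\ell/8,\,b_{n\ell}),\qquad n\ge0.$$
Indeed, for $x\in K_n$ there is $j$ with $n\ell\le j<(n+1)\ell$ and $b_{j+1}\le x_d<b_j$. For this $j$ we also have $\bar\gamma(jh)-\bar x\in[0,\ell]^{d-1}$. During period $j$, a sensor started at $x$ thus comes within distance $3/8+1/8$ of $\gamma(jh)$, and hence within distance $5/8$ of the target.

The boxes $K_n$ are disjoint, since $b_{(n+1)\ell}\le b_{n\ell}-\ell/8$. Each of them contains a cube of the grid of mesh $\ell/32$. This gives an infinite sequence of distinct grid cubes without initial points, in which consecutive cubes are at distance at most $C\ell$. The expected number of such sequences of length $N$ from a given cube is at most $C^N\exp(-N\la(\ell/32)^d)$. This tends to zero if $\la(v/s)^{d/(d-1)}$ is large.

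\medskip
For Part (3), fix $\la'\in(\lav,\la)$. We keep a Poisson point process of intensity $\la'$ at rest and translate an independent one of intensity $\la-\la'$ with a constant velocity of norm $v$. The resting sensors confine any evading path to a bounded set. On the other hand, the events that the moving sensors cover a given ball at sufficiently widely spaced times are independent and have the same positive probability. Hence, almost surely, every ball is completely covered at some time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_lattice}}\label{sec_pf_lattice}
We set up the renormalization for an arbitrary random set $B\subset\Z^d\times\N_0$ and arbitrary integers $L_1,L_2,\ldots\ge2$, since we will use it again later. For $k\ge1$ and $z\in\Z^d$, put
$$Q_k(z)=L_kz+\{0,\dots,L_k-1\}^d\qquad\text{and}\qquad Q_k^+(z)=\bigcup_{\|z'-z\|\le1}Q_k(z').$$
We define $B_0=B$ and, recursively, we let $B_k$ be the set of all $(z,n)\in\Z^d\times\N_0$ with
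\begin{equation}\label{eq_closed}
\Big|B_{k-1}\cap\Big(Q_k^+(z)\times\{2L_kn,\dots,2L_k(n+1)-1\}\Big)\Big|\ge2^{-d-2}L_k^d.
\end{equation}
One time step at level $k$ thus lasts $T_k=\prod_{j\le k}2L_j$ original time steps, where $T_0=1$. We write
$$q_k=\sup_{z,n}\P\big((z,n)\in B_k\big).$$

Our first lemma assumes nothing about the law of $B$. It uses that few obstacles cannot stop a large reachable set from expanding, a principle familiar from offline pursuit games on grids~\cite{DSZ,BGGK}.

\begin{lemma}\label{lem_path}
If $\Sigma=\sum_{k\ge0}L_{k+1}q_k$ is finite, then there is almost surely an open path, and with probability at least $1-4\Sigma$ there is one with $z_0=o$.
\end{lemma}
\begin{proof}
Fix a finite set $R\subset\Z^d$. We call $(z,n)$ {\em $0$-reached} if there are $z_0\in R$ and $z_1,\dots,z_n$ with $z_n=z$ such that $\|z_{j+1}-z_j\|\le1$ and $(z_j,j)\notin B$ for all $j<n$. For $k\ge1$, we call $(z,n)$ {\em $k$-reached} if $(x,2L_kn)$ is $(k-1)$-reached for at least half of the sites $x\in Q_k(z)$. We claim that
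\begin{equation}\label{eq_step}
\text{if $(z,n)$ is $k$-reached and not in $B_k$, then $(z',n+1)$ is $k$-reached for all $\|z'-z\|\le1$.}
\end{equation}
For $k=0$, this holds by definition. Let $k\ge1$, assume the claim at level $k-1$, and write $L=L_k$. For $x\in Q_k(z)$ and $y\in Q_k(z')$, consider the discrete segment
$$\pi^{x,y}_j=\Big\lfloor\Big(1-\frac j{2L}\Big)x+\frac j{2L}\,y\Big\rfloor,\qquad 0\le j\le2L,$$
where we round each coordinate. It leads from $x$ to $y$ within $Q_k^+(z)$, and its steps have maximum norm at most one because $\|x-y\|<2L$. We call the pair $(x,y)$ {\em blocked} if $(\pi^{x,y}_j,2Ln+j)\in B_{k-1}$ for some $j<2L$.

For fixed $u\in\Z^d$ and $j$, at most $2^dL^d$ pairs satisfy $\pi_j^{x,y}=u$. Indeed, if $j\le L$ and $y$ is given, then each coordinate of $x$ is confined to a half-open interval of length at most two. If $j>L$, the same holds with $x$ and $y$ interchanged. Since $(z,n)\notin B_k$, it follows that fewer than $L^{2d}/4$ pairs are blocked. By the induction hypothesis, a pair is blocked whenever $(x,2Ln)$ is $(k-1)$-reached and $(y,2L(n+1))$ is not. There are at least $L^d/2$ such sites $x$, and hence fewer than $L^d/2$ such sites $y$. This proves~\eqref{eq_step}.

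Next, let $G_k$ be the event that, for at least half of the sites $y\in Q_{k+1}(o)$, the segment $\pi^{o,y}$ defined with $L=L_{k+1}$ satisfies $(\pi_j^{o,y},j)\notin B_k$ for all $j<2L_{k+1}$. By Markov's inequality,
$$\P(G_k^{\rm c})\le4L_{k+1}q_k.$$
Note that $\pi_0^{o,y}=\pi_1^{o,y}=o$. Hence, on $G_k$, we have $(o,0)\notin B_k$. Moreover, on $G_k$, if $(o,1)$ is $k$-reached, then it is also $(k+1)$-reached, by~\eqref{eq_step} applied along the segments.

Suppose that $G_k$ occurs for all $k\ge k_0$, and choose $R=\{0,\dots,L_1\cdots L_{k_0}-1\}^d$. Then $(o,0)$ is $k_0$-reached, and so is $(o,1)$ by~\eqref{eq_step}. Consequently, $(o,1)$ is $k$-reached for all $k\ge k_0$, and there are $0$-reached sites at arbitrarily late times. Since $R$ is finite, K\"onig's lemma gives an open path starting in $R$. By the Borel--Cantelli lemma, such a $k_0$ exists almost surely. With probability at least $1-4\Sigma$ we can take $k_0=0$, in which case $R=\{o\}$.
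\end{proof}

We now replace the closed sites by weights. Let $w_0(z,t)\ge0$, for $z\in\Z^d$ and real $t\ge0$, be jointly measurable random weights. With $a=8\cdot10^d(5^d+1)$, we define
\begin{equation}\label{eq_rec}
w_k(z,t)=\Big(aL_k^{1-d}\sum_{x\in Q_k(z)}w_{k-1}(x,t)-1\Big)_+,\qquad k\ge1.
\end{equation}
This recursion has the form of the Derrida--Retaux model~\cite{DR}. What matters for us is that it never combines different times. We say that the weights {\em account for} $B_k$ if
\begin{equation}\label{eq_account}
\frac1{T_k}\int_{nT_k}^{(n+1)T_k}\sum_{\|z'-z\|\le2}w_k(z',t)\,{\rm d}t\ge1\qquad\text{for all }(z,n)\in B_k.
\end{equation}

\begin{lemma}\label{lem_account}
If the weights account for $B_0$, then they account for every $B_k$.
\end{lemma}
\begin{proof}
Assume~\eqref{eq_account} at level $k-1$ and let $(z,n)\in B_k$. We write $L=L_k$ and $Y(z',t)=\sum_{x\in Q_k(z')}w_{k-1}(x,t)$, and we denote by $\langle\cdot\rangle$ the average over $t\in[nT_k,(n+1)T_k]$. Let us sum~\eqref{eq_account} over the sites counted in~\eqref{eq_closed}. At almost every time, each weight $w_{k-1}(x,t)$ appears at most $5^d$ times in this sum. Since $L\ge2$, it only appears if $x\in Q_k(z')$ for some $\|z'-z\|\le2$. As $T_k=2LT_{k-1}$, we obtain
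$$2^{-d-2}L^d\le2L\cdot5^d\sum_{\|z'-z\|\le2}\langle Y(z',\cdot)\rangle.$$
By the choice of $a$, this means that $\sum_{\|z'-z\|\le2}\langle aL^{1-d}Y(z',\cdot)\rangle\ge5^d+1$. The sum has $5^d$ terms and $w_k\ge aL^{1-d}Y-1$, which gives~\eqref{eq_account} at level $k$.
\end{proof}

It remains to show that the weights become small. For fixed $p$, we call a nonnegative random field $(\xi_x)_{x\in\Z^d}$ {\em $m$-small} if
$$\E\Big[\prod_{x\in A}\xi_x^p\Big]\le m^{|A|}\qquad\text{for all finite }A\subset\Z^d.$$

\begin{lemma}\label{lem_small}
Let $p>d/(d-1)$. There are an integer $L\ge2$ and $\delta>0$, depending only on $d$ and $p$, with the following property. If $L_k=L$ and $w_{k-1}(\cdot,t)$ is $m$-small with $m\le\delta$, then $w_k(\cdot,t)$ is $m/2$-small.
\end{lemma}
\begin{proof}
Write $\xi=w_{k-1}(\cdot,t)$, $\xi'=w_k(\cdot,t)$, $\theta=aL^{1-d}$ and $N=L^d$. We call $x$ {\em heavy} if $\theta N\xi_x>1$. The other sites of $Q_k(z)$ together contribute at most one to $\theta\sum_{x\in Q_k(z)}\xi_x$. Hence $\xi'_z=0$ if $Q_k(z)$ has no heavy site, and $\xi'_z\le\theta\xi_x$ if $x$ is its only heavy site. If there are at least two heavy sites, let $x$ maximize $\xi$ on $Q_k(z)$ and let $y\ne x$ be heavy. Then $\xi_z'\le\theta N\xi_x\le(\theta N)^2\xi_x\xi_y$. In all cases,
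$$(\xi'_z)^p\le\theta^p\sum_{x\in Q_k(z)}\xi_x^p+(\theta N)^{2p}\sum_{x\ne y\in Q_k(z)}\xi_x^p\xi_y^p.$$
We multiply these inequalities over $z\in A$ and expand. Since the cubes $Q_k(z)$ are disjoint, no site occurs twice in any term. Therefore
$$\E\Big[\prod_{z\in A}(\xi'_z)^p\Big]\le\big(\theta^pNm+(\theta N)^{2p}N^2m^2\big)^{|A|}.$$
The exponent in $\theta^pN=a^pL^{d-p(d-1)}$ is negative by our assumption on $p$. We first choose $L$ such that $\theta^pN\le1/4$, and then $\delta$ such that $(\theta N)^{2p}N^2\delta\le1/4$.
\end{proof}

Finally, suppose that the weights account for $B_k$ and that $w_k(\cdot,t)$ is $m$-small for almost all $t$. Raising~\eqref{eq_account} to the power $p$ and using Jensen's inequality, we get
\begin{equation}\label{eq_q}
q_k\le5^{dp}m.
\end{equation}
This step needs no information on the joint law of different times.

\begin{proof}[Proof of Theorem~\ref{thm_lattice}]
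Take $p=3$, let $L$ and $\delta$ be as in Lemma~\ref{lem_small}, and put $L_k=L$ for all $k$. The weights $w_0(z,t)=\one\{(z,\lfloor t\rfloor)\in B\}$ account for $B_0$ and are $\eps$-small at every time. If $\eps\le\delta$, then Lemmas~\ref{lem_account} and~\ref{lem_small} together with~\eqref{eq_q} give $q_k\le5^{3d}2^{-k}\eps$. Lemma~\ref{lem_path} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_pf_main}
To obtain the exact exponent in $\kappa$, we let the first renormalization step go directly to the scale of the plates in Theorem~\ref{thm_det}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We choose units such that $r=1$ and $s=\sqrt d$, and we put $M=1+2v$. Then $\la M^{d/(d-1)}\le C\kappa$. We declare $(z,n)$ closed if some sensor visits $z+[-2,2]^d$ during $[n,n+1]$. The linear interpolation of an open path is $\sqrt d$-Lipschitz and stays in $z_n+[-1,1]^d$ during $[n,n+1]$. It is therefore an evading path.

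With $g_i$ as in Definition~\ref{def_reg}, we use the weights
$$w_0(z,t)=M\sum_i\one\{X_i(t)\in z+[-1/2,1/2)^d\}\,g_i(t).$$
To see that they account for $B_0$, consider a sensor that closes $(z,n)$. During $[n,n+1]$, it either stays in $z+[-5/2,5/2)^d$ all the time, or it travels a distance of at least $1/2$ inside this cube. Since $Mg_i\ge\max\{1,2|X_i'|\}$, it contributes at least one to the left-hand side of~\eqref{eq_account} in both cases.

Let $L$ and $\delta$ be as in Lemma~\ref{lem_small}, and choose
$$L_1=\lceil2M^{1/(d-1)}\rceil\qquad\text{and}\qquad L_k=L\quad\text{for }k\ge2.$$
By Markov's inequality and~\eqref{eq_reg} with $n=1$, we have $q_0\le5^dM\la$, and thus
\begin{equation}\label{eq_q0}
L_1q_0\le C\la M^{d/(d-1)}\le C\kappa.
\end{equation}

Next, fix a time $t$ at which~\eqref{eq_reg} holds. Let $I_z$ be the almost surely finite set of indices of the sensors that lie in the cube $Q_1(z)+[-1/2,1/2)^d$ at time $t$. These cubes are disjoint and have volume $L_1^d$. Since $L_1^{d-1}\ge M$, we have $w_1(z,t)\le a\sum_{i\in I_z}g_i(t)$. Hence $w_1(z,t)=0$ if $I_z$ is empty, and otherwise
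$$w_1(z,t)^p\le a^p|I_z|^p\max_{i\in I_z}g_i(t)^p\le C\,2^{|I_z|-1}\max_{i\in I_z}g_i(t)^p\le C\sum_{\emptyset\ne I\subset I_z}\ \prod_{i\in I}g_i(t)^p.$$
For the last step, recall that $g_i\ge1$ and consider the subsets that contain a fixed maximizing index. We multiply over $z$ in a finite set $A$, group the terms according to the sizes of the subsets, and apply~\eqref{eq_reg}. With $\mu=\la L_1^d\le C\kappa$, this yields
$$\E\Big[\prod_{z\in A}w_1(z,t)^p\Big]\le\Big(C\sum_{j\ge1}\frac{\mu^j}{j!}\Big)^{|A|}.$$
For small $\kappa$, the field $w_1(\cdot,t)$ is therefore $C\kappa$-small with $C\kappa\le\delta$. Lemmas~\ref{lem_account} and~\ref{lem_small} and~\eqref{eq_q} now give $q_k\le C2^{-k}\kappa$ for all $k\ge1$. Together with~\eqref{eq_q0}, we obtain $\Sigma\le C\kappa$, and Lemma~\ref{lem_path} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_lines}}\label{sec_pf_lines}
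We use the following case of Finner's generalized H\"older inequality.

\begin{lemma}[\cite{Fin}]\label{lem_finner}
Let $Y_1,\dots,Y_m$ be independent random elements, and let $E_1,\dots,E_l$ be events such that $E_j$ is determined by $(Y_i)_{i\in I_j}$. If every index $i$ belongs to at most two of the sets $I_j$, then
$$\P(E_1\cap\dots\cap E_l)\le\prod_{j=1}^l\P(E_j)^{1/2}.$$
\end{lemma}

We call three points $y_1,y_2,y_3\in\Z^{d+1}$ {\em aligned} if some line meets all three cubes $y_i+[-4,4]^{d+1}$.

\begin{lemma}\label{lem_four}
There is an integer $L=L(d)\ge2$ such that every set $A\subset\Z^{d+1}$ that lies in a cube of side length $3L$ and has at least $2^{-d-2}L^d$ points contains four points of which no three are aligned.
\end{lemma}
\begin{proof}
Let $L$ be large, and let $y_1,y_2,y_3\in A$ be aligned with $|y_1-y_2|\ge L^{3/5}$. Then there are collinear points $y_i'$ with $|y_i'-y_i|\le C$, and we can write $y_3'=y_1'+\sigma(y_2'-y_1')$ with $|\sigma|\le CL^{2/5}$. Hence $y_3$ lies within distance $CL^{2/5}$ of the line through $y_1$ and $y_2$. For given $y_1$ and $y_2$, this leaves at most $CL^{1+2d/5}$ possibilities for $y_3$.

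We now choose the four points one after the other. Each of them should be at distance at least $L^{3/5}$ from the previous ones and should not be aligned with any two of them. At each step, this excludes at most
$$C\big(L^{3(d+1)/5}+L^{1+2d/5}\big)$$
points of $A$. Both exponents are smaller than $d$ because $d\ge2$, so the choice is possible for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lines}]
For Part (1), we declare $(z,n)$ closed if one of the lines meets $(z,n)+[-2,2]^{d+1}$. Then $q_0\le Cu$, and the linear interpolation of an open path has the required properties. We put $L_k=L$ for all $k$, with $L$ as in Lemma~\ref{lem_four}.

Consider the linear maps $\Phi_k(x,t)=(L^kx,T_kt)$. We claim that the event $\{y\in B_k\}$ is determined by the lines that meet $\Phi_k(y+[-4,4]^{d+1})$. This is clear for $k=0$. For the induction step, note that every site $y'$ inspected in~\eqref{eq_closed} satisfies $\|\Phi_1^{-1}(y')-y\|\le2$, and that $\Phi_1^{-1}$ maps $[-4,4]^{d+1}$ into $[-2,2]^{d+1}$.

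Let $y_1,\dots,y_4$ be points of which no three are aligned. Since $\Phi_k$ is a linear bijection, no line meets more than two of the four sets $\Phi_k(y_i+[-4,4]^{d+1})$. We partition the space of lines according to which of these sets they meet. The restrictions of the Poisson process to the parts are independent, so Lemma~\ref{lem_finner} gives
$$\P(y_1,\dots,y_4\in B_k)\le q_k^2.$$
By~\eqref{eq_closed} and Lemma~\ref{lem_four}, a site can belong to $B_{k+1}$ only if four such points of $B_k$ are among the $2\cdot3^dL^{d+1}$ sites that it inspects. Hence
$$q_{k+1}\le(2\cdot3^dL^{d+1})^4q_k^2.$$
This is a quadratic recursion with a fixed ratio of scales, as in~\cite{Gou}. For small $u$ it implies $q_k\le2^{-k}q_0$, and Lemma~\ref{lem_path} applies.

\medskip
For Part (2), we choose units such that $r=1$ and $s=\sqrt d$. The lines $\{(X_i(0)+tV_i,t)\colon t\in\R\}$ form a Poisson process. Such a line can meet a given unit ball of $\R^{d+1}$ only if the sensor visits a certain unit ball of $\R^d$ during a certain time interval of length two. For given velocity $V_i$, the corresponding initial positions have volume at most $C(1+|V_i|)$. We can thus apply Part (1) with $u=C\la(1+\E|V|)\le C\kappa$, and the resulting map $\gamma$ is an evading path.
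\end{proof}

\subsection{Proof of Theorem~\ref{thm_fast}}\label{sec_pf_fast}
\begin{proof}[Proof of Theorem~\ref{thm_fast}]
By scaling, there is $\eta>0$ such that $\la$ is still below the critical intensity for the vacant set when the radius is $r+\eta$. Put $h=\eta/v$, and let $U_n$ be the open set of all points at distance larger than $r+\eta$ from all sensors at time $nh$. During $[nh,(n+1)h]$, every point of $U_n$ remains at distance larger than $r$ from all sensors.

Let $N>2(r+\eta)$ and $H<\infty$. For $z\in\Z^2$, the square $Nz+[-N,2N]^2$ is the union of three horizontal $3N\times N$ rectangles, and also the union of three vertical ones. We declare $(z,n)$ closed unless each of these six rectangles is crossed in the long direction by a polygonal curve in $U_n$ of length at most $H$. Let $q$ be the probability that a site is closed. It does not depend on the motion, since the sensors form a Poisson point process at time $nh$. By the crossing property recalled in Section~\ref{sec_results}, we can make $q$ arbitrarily small by choosing first $N$ and then $H$ large.

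Within one layer, the sites of any residue class modulo $4\Z^2$ are closed independently. The layers are therefore $q^{1/16}$-sparse. For small $q$, Theorem~\ref{thm_lattice} almost surely provides an open path $(z_n)_{n\ge0}$.

Let $\Gamma_n\subset U_n$ be the union of the six curves associated with $(z_n,n)$. It has length at most $6H$, and it is connected because each horizontal crossing meets each vertical one. Moreover, $\Gamma_n$ contains a horizontal crossing of $Nz_{n+1}+[0,N]^2$, while $\Gamma_{n+1}$ contains a vertical crossing of the same square. Hence there are points $x_0\in\Gamma_0$ and $x_{n+1}\in\Gamma_n\cap\Gamma_{n+1}$ for all $n\ge0$. Moving from $x_n$ to $x_{n+1}$ within $\Gamma_n$ during $[nh,(n+1)h]$, we obtain an evading path for $s=6H/h$.
\end{proof}

\end{document}
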